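\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\left<#1\right>}

\begin{document}

\title[On MCP via polynomial test fields]{On measure contraction property of weakly Sasakian manifolds via polynomial test fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of P.~W.~Y.~Lee states that a weakly Sasakian manifold of dimension $2n+1$ satisfies $MCP(0,2n+3)$ under two sign conditions on its Tanaka-Webster curvature, even though these conditions allow arbitrarily negative Ricci curvature.

In this paper, we prove Lee's theorem by inserting polynomial vector fields into the index form. Neither a Riccati equation nor an estimate of conjugate times is needed. The argument also gives an upper bound for the Laplacian of the squared distance which is attained in the Heisenberg group.
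\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property of Ohta \cite{Oh} and Sturm \cite{St} expresses a lower Ricci curvature bound in terms of distance and measure alone. For a Borel set $U$ and a point $x_0$, let $U_t$ be the set obtained by moving each point of $U$ a fraction $t$ of the way along a minimizing geodesic to $x_0$. A Riemannian manifold satisfies $MCP(0,N)$ if
\begin{equation}\label{mcp}
\vol(U_t)\geq(1-t)^N\vol(U),\qquad 0\leq t\leq 1,
\end{equation}
for all $U$ and $x_0$. As usual in this context, manifolds are connected and complete, so that the geodesics in question exist.

When $N$ exceeds the dimension, (\ref{mcp}) can hold in the presence of negative Ricci curvature. Rifford \cite{Ri} observed that a family of left invariant Riemannian metrics on the three dimensional Heisenberg group satisfies $MCP(0,5)$, and Lee extended this to weakly Sasakian manifolds. These are Sasakian manifolds in which the Reeb field $V$ is not required to have length one (the definitions are in Section \ref{wkSa}).

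\begin{thm}[{Lee \cite[Theorem 1.1]{Le1}}]\label{main}
Let $(M,J,V,\eta,\ip{\cdot,\cdot})$ be a weakly Sasakian manifold of dimension $2n+1$ on which $|V|=\e$ is constant. Suppose that, for every orthonormal basis $\{v,Jv,w_1,\dots,w_{2n-2}\}$ of $\ker\eta$, the Tanaka-Webster curvature $\overline\Rm$ satisfies
\begin{enumerate}
\item $H(v):=\ip{\overline\Rm(Jv,v)v,Jv}\geq 0$,
\item $K(v):=\sum_{i=1}^{2n-2}\ip{\overline\Rm(w_i,v)v,w_i}\geq 0$.
\end{enumerate}
Then $M$, with its Riemannian distance $d$ and volume $\vol$, satisfies $MCP(0,2n+3)$.
\end{thm}

In this paper, we give a short proof of Theorem \ref{main}. We obtain it from the following estimate, of which we know no earlier statement.

\begin{thm}\label{lap}
Under the assumptions of Theorem \ref{main}, let $r=d(x_0,\cdot)$. Then, outside the cut locus of $x_0$,
\begin{equation}\label{lapest}
\Delta\Big(\frac{r^2}{2}\Big)\leq 2n+3-\frac{24}{12+\e^2r^2}.
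\end{equation}
\end{thm}

The proof in \cite{Le1} solves a $3\times3$ matrix Riccati equation in the Heisenberg group, bounds the conjugate times, and minimizes the trigonometric trace of the solution over two parameters. It then passes to $M$ by a comparison theorem for Riccati equations with singular data. A reduction to a $2\times2$ Riccati inequality appears in the later paper \cite{Le2}, which obtains $MCP(0,N)$ for some $N$ under a weaker curvature assumption. The work closest to ours in method is that of Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT} (see also \cite{BGRV}). They use the index form and the Jacobi fields of model spaces to estimate the horizontal and vertical Laplacians separately, and they arrive at $MCP(0,2n+4)$ for the Riemannian metrics. For the sub-Riemannian counterparts of Theorem \ref{main}, see \cite{Ju,AgLe,LeLiZe}.

Our observation is that every geodesic can be compared with a \emph{horizontal line} of the Heisenberg group. We rotate the moving frame of \cite{Le1} so that its first vector is tangent to the geodesic. In this frame, the slope of the geodesic and the Tanaka-Webster curvature enter the relevant index forms only through terms of the right sign. Once these terms are dropped, the best test fields are polynomials of degree at most three. Besides basic Riemannian geometry \cite{GHL}, the only result we quote is the textbook formula (\ref{sas}) for Sasakian manifolds.

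Section \ref{wkSa} contains the definitions and one curvature identity. In Section \ref{index}, we reduce measure contraction to the index form and compute the latter. The test fields, which come from the Heisenberg group, are written down in Section \ref{Hei}. Both theorems are proved in Section \ref{proofmain}.

\section{Weakly Sasakian manifolds}\label{wkSa}

In this section, we fix the notation and reduce to the case $\e=2$, where the structure is Sasakian in the classical sense.

Let $\eta$ be a contact form with Reeb field $V$. Let $J$ be a $(1,1)$-tensor with $JV=0$ and $J^2=-1$ on $\ker\eta$, and let $\ip{\cdot,\cdot}$ be a Riemannian metric with
\[
\ip{X,JY}=d\eta(X,Y):=X\eta(Y)-Y\eta(X)-\eta([X,Y]).
\]
Thus $J$ is skew-symmetric and $V$ is orthogonal to $\ker\eta$. We call vectors in $\ker\eta$ horizontal and write $X_\hor$ for the horizontal part of $X$. Following \cite{Le1}, the structure is \emph{weakly Sasakian} if
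\[
J^2[X,Y]+[JX,JY]-J[JX,Y]-J[X,JY]+d\eta(X,Y)V=0
\]
for all vector fields $X$ and $Y$. We denote by $\Rm$ the curvature of the Levi-Civita connection $\nabla$, and by $\overline\Rm$ that of the Tanaka-Webster connection, which is the metric connection
\begin{equation}\label{TW}
\bar\nabla_XY=\nabla_XY+\tfrac12\ip{V,Y}JX-\tfrac12\ip{JX,Y}V+\tfrac12\ip{V,X}JY.
\end{equation}

For a constant $\lambda>0$, the structure $(J,V/\lambda,\lambda\eta,\lambda\ip{\cdot,\cdot})$ is again weakly Sasakian, with the same connections $\nabla$ and $\bar\nabla$. This change divides $\e$ by $\sqrt\lambda$ and multiplies $r$ by $\sqrt\lambda$. It affects neither the assumptions nor the conclusions of Theorems \ref{main} and \ref{lap}. Taking $\lambda=\e^2/4$, \emph{we assume from now on that $\e=2$}, and we let $\xi=V/2$ be the unit vertical field.

Now $(J,\xi,2\eta,\ip{\cdot,\cdot})$ is a Sasakian structure, that is, a normal contact metric structure, in the conventions of \cite{Bl} (where $d\eta$ carries a factor $\frac12$). By \cite[Theorem 6.3]{Bl}, every Sasakian structure satisfies
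\begin{equation}\label{sas}
(\nabla_XJ)Y=\ip{X,Y}\xi-\ip{\xi,Y}X.
\end{equation}
Setting $Y=\xi$ gives the first formula below, and differentiating it gives the second:
\begin{equation}\label{xi}
\nabla_X\xi=-JX,\qquad \Rm(X,Y)\xi=\ip{\xi,Y}X-\ip{\xi,X}Y.
\end{equation}
The next identity is a case of O'Neill's formulas \cite{ON}. We include its proof.

\begin{prop}\label{curv}
For all tangent vectors $X$ and $Y$,
\[
\begin{split}
\ip{\Rm(Y,X)X,Y}={}&\ip{\overline\Rm(Y_\hor,X_\hor)X_\hor,Y_\hor}-3\ip{JX,Y}^2\\
&+\big|\ip{\xi,X}Y_\hor-\ip{\xi,Y}X_\hor\big|^2.
\end{split}
\]
\end{prop}

\begin{proof}
Suppose first that $X$ and $Y$ are horizontal vector fields. By (\ref{TW}) and (\ref{xi}), for every vector $Z$,
\[
\ip{\nabla_ZX,\xi}=\ip{JZ,X},\qquad (\nabla_ZX)_\hor=\bar\nabla_ZX-\ip{\xi,Z}JX.
\]
In particular, $\ip{\xi,[Y,X]}=-2\ip{JX,Y}$, and
\[
\begin{split}
(\nabla_Y\nabla_XX)_\hor&=\bar\nabla_Y\bar\nabla_XX,\\
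(\nabla_X\nabla_YX)_\hor&=\bar\nabla_X\bar\nabla_YX+\ip{JX,Y}JX,\\
(\nabla_{[Y,X]}X)_\hor&=\bar\nabla_{[Y,X]}X+2\ip{JX,Y}JX.
\end{split}
\]
Subtracting the last two lines from the first proves the claim in this case.

In general, $\ip{\Rm(Y,X)X,Y}$ is a quadratic form in the bivector
\[
Y\wedge X=Y_\hor\wedge X_\hor+Z\wedge\xi,\qquad Z=\ip{\xi,X}Y_\hor-\ip{\xi,Y}X_\hor.
\]
By (\ref{xi}), the cross term $\ip{\Rm(Y_\hor,X_\hor)\xi,Z}$ vanishes and $\ip{\Rm(Z,\xi)\xi,Z}=|Z|^2$.
\end{proof}

\section{On the index form and measure contraction}\label{index}

Fix $x_0$, let $f=r^2/2$, and let $\Omega$ be the complement of the cut locus of $x_0$. Recall that $\Omega$ has full measure, that $f$ is smooth on $\Omega$, and that $\exp_{x_0}$ maps a star-shaped open set diffeomorphically onto $\Omega$. We begin with two standard facts.

\begin{prop}\label{measure}
If $\Delta f\leq N$ on $\Omega$, then (\ref{mcp}) holds for every Borel set $U$.
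\end{prop}

\begin{proof}
The flow of $-\nabla f$ on $\Omega$ is $\psi_s(\exp_{x_0}u)=\exp_{x_0}(e^{-s}u)$, $s\geq0$. It is injective, and its Jacobian is $\exp(-\int_0^s\Delta f\circ\psi_\sigma\,d\sigma)\geq e^{-Ns}$. For $e^{-s}=1-t$, it maps $U\cap\Omega$ into $U_t$.
\end{proof}

Let $x\in\Omega$ and let $\gamma:[0,1]\to M$ be the minimizing geodesic from $x_0$ to $x$. From now on, $r$ stands for its length $r(x)$, and a dot denotes covariant differentiation along $\gamma$. The second fact is the index lemma: every vector field $Y$ along $\gamma$ with $Y(0)=0$ satisfies
\begin{equation}\label{indlem}
\nabla^2f(Y(1),Y(1))\leq I(Y):=\int_0^1\Big(|\dot Y|^2-\ip{\Rm(Y,\dot\gamma)\dot\gamma,Y}\Big)dt.
\end{equation}
Indeed, the energy of the curve $t\mapsto\exp_{\gamma(t)}(sY(t))$ is at least $f(\exp_x(sY(1)))$, with equality at $s=0$, and its second derivative at $s=0$ is $I(Y)$.

Next, we choose a frame along $\gamma$. By (\ref{xi}), $\ip{\xi,\dot\gamma}$ is constant. Assume that $\dot\gamma$ is not a multiple of $\xi$. Then $\dot\gamma=r(a\xi+bv)$, where $v$ is a horizontal unit field and $a,b$ are constants with $a^2+b^2=1$ and $b>0$. The fields
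\[
T=a\xi+bv,\qquad E=b\xi-av,\qquad F=Jv
\]
are orthonormal, and $\dot T=0$. Differentiating the relations $\xi=aT+bE$ and $bF=JT$ by means of (\ref{xi}) and (\ref{sas}), we find $b\dot E=-rJT=-rbF$ and $b\dot F=r(\xi-aT)=rbE$. That is,
\begin{equation}\label{frame}
\dot E=-rF,\qquad \dot F=rE.
\end{equation}
So the span of $T,E,F$ is parallel along $\gamma$, and its orthogonal complement has a parallel orthonormal frame $w_1,\dots,w_{2n-2}$. At each time, $\{v,Jv,w_1,\dots,w_{2n-2}\}$ is an orthonormal basis of $\ker\eta$.

\begin{prop}\label{forms}
We have $I(tT)=1$ and
\begin{equation}\label{Iw}
\sum_{i=1}^{2n-2}I(tw_i)=2n-2-r^2\int_0^1\big(b^2K(v)+(2n-2)a^2\big)t^2\,dt.
\end{equation}
Moreover, if $p$ and $q$ are smooth functions with $p(0)=q(0)=0$, then
\begin{equation}\label{Ipq}
I(pE+qF)=Q(p,q)-2rp(1)q(1)-r^2\int_0^1\big(b^2H(v)+4a^2\big)q^2\,dt,
\end{equation}
where
\[
Q(p,q)=\int_0^1\big((\dot p+2rq)^2+\dot q^2\big)dt.
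\]
\end{prop}

\begin{proof}
The first claim is clear. Proposition \ref{curv} gives
\[
\ip{\Rm(w_i,T)T,w_i}=b^2\ip{\overline\Rm(w_i,v)v,w_i}+a^2,
\]
and (\ref{Iw}) follows.

Let $Y=pE+qF$. Then $Y_\hor=-apv+qJv$, $\ip{\xi,Y}=bp$, and $\ip{JT,Y}=bq$. Hence, by Proposition \ref{curv},
\[
\begin{split}
\ip{\Rm(Y,T)T,Y}&=b^2q^2H(v)-3b^2q^2+|-pv+aqJv|^2\\
&=p^2-3q^2+\big(b^2H(v)+4a^2\big)q^2.
\end{split}
\]
By (\ref{frame}), $\dot Y=(\dot p+rq)E+(\dot q-rp)F$, and so
\[
|\dot Y|^2-r^2(p^2-3q^2)=(\dot p+2rq)^2+\dot q^2-2r\frac{d}{dt}(pq).
\]
Combining the last two displays and integrating, we obtain (\ref{Ipq}).
\end{proof}

\section{The Heisenberg group}\label{Hei}

The integrals subtracted in (\ref{Iw}) and (\ref{Ipq}) vanish when $\overline\Rm=0$ and $a=0$, that is, along a horizontal line of the Heisenberg group. The Euler-Lagrange equations of $Q$ say that $\dot p+2rq$ is a constant and that $\ddot q$ is $2r$ times this constant. This dictates the following choice.

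\begin{prop}\label{test}
For all real numbers $\alpha$ and $\beta$, there are polynomials $p$ and $q$ with $p(0)=q(0)=0$, $p(1)=\alpha$, $q(1)=\beta$, and
\[
Q(p,q)=\beta^2+\frac{3(\alpha+r\beta)^2}{3+r^2}.
\]
\end{prop}

\begin{proof}
Let $m=(\alpha+r\beta)/(3+r^2)$ and define
\[
q(t)=\beta t-3rm\,t(1-t),\qquad p(t)=3mt-2r\int_0^tq(s)\,ds.
\]
Then $q(1)=\beta$ and $p(1)=3m-r(\beta-rm)=\alpha$. Since $\dot p+2rq=3m$ and $\dot q=\beta-3rm(1-2t)$, we get $Q(p,q)=9m^2+\beta^2+3r^2m^2$, as claimed.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{lap}}\label{proofmain}

Let $x$ and $\gamma$ be as in Section \ref{index}, with $\dot\gamma$ not a multiple of $\xi$. Let $Y_1$ and $Y_2$ be the fields $pE+qF$ given by Proposition \ref{test} for $(\alpha,\beta)=(1,0)$ and $(\alpha,\beta)=(0,1)$, respectively. In both cases $p(1)q(1)=0$. Since $H\geq0$ and $K\geq0$, Proposition \ref{forms} gives
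\[
I(Y_1)\leq\frac{3}{3+r^2},\qquad I(Y_2)\leq1+\frac{3r^2}{3+r^2},\qquad\sum_{i=1}^{2n-2}I(tw_i)\leq2n-2.
\]
The fields $tT,Y_1,Y_2,tw_1,\dots,tw_{2n-2}$ vanish at $t=0$ and form an orthonormal basis of $T_xM$ at $t=1$. Summing (\ref{indlem}) over them, we obtain
\[
\Delta f(x)\leq1+\frac{3}{3+r^2}+1+\frac{3r^2}{3+r^2}+(2n-2)=2n+3-\frac{6}{3+r^2}.
\]
The points of $\Omega$ that we have excluded lie on the single geodesic $\exp_{x_0}(\Real\xi)$, so the inequality extends to them by continuity. This is (\ref{lapest}) for $\e=2$, and Theorem \ref{lap} is proved.

In particular, $\Delta f\leq2n+3$ on $\Omega$. Since $x_0$ is arbitrary, Theorem \ref{main} follows from Proposition \ref{measure}.\qed

\begin{rem}
The estimate (\ref{lapest}) is sharp. In the Heisenberg group, $\overline\Rm=0$ and the projection to $\Real^{2n}$ is a Riemannian submersion. Horizontal lifts of straight rays are therefore minimizing for all time, and those starting at $x_0$ stay in $\Omega$. Along them $a=0$, so Proposition \ref{curv} shows that $\Rm(\cdot,\dot\gamma)\dot\gamma$ multiplies $E$ by $r^2$, multiplies $F$ by $-3r^2$, and annihilates $T$ and the $w_i$. By (\ref{frame}), the Jacobi equation for $pE+qF$ is then
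\[
\ddot p+2r\dot q=0,\qquad\ddot q=2r(\dot p+2rq).
\]
Thus all our test fields are Jacobi fields, for which (\ref{indlem}) is an equality, and equality holds in (\ref{lapest}) along these rays. Letting $r\to\infty$, we see that for each $N<2n+3$ there is a small ball $U$ in $\Omega$ on which $\Delta f>N$. For this $U$, the Jacobian formula in the proof of Proposition \ref{measure} shows that (\ref{mcp}) fails for small $t>0$. So the exponent $2n+3$ cannot be lowered for any value of $\e$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AgLe} A. Agrachev, P. W. Y. Lee: Generalized Ricci curvature bounds for three dimensional contact subriemannian manifolds. Math. Ann. 360 (2014), 209--253.

\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier: Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations. arXiv:1706.08489.

\bibitem{BGRV} F. Baudoin, E. Grong, L. Rizzi, S. Vega-Molino: Comparison theorems on H-type sub-Riemannian manifolds. arXiv:1909.03532.

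\bibitem{Bl} D. E. Blair: Riemannian geometry of contact and symplectic manifolds. Second edition. Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{GHL} S. Gallot, D. Hulin, J. Lafontaine: Riemannian geometry. Third edition. Springer, 2004.

\bibitem{Ju} N. Juillet: Geometric inequalities and generalized Ricci bounds in the Heisenberg group. Int. Math. Res. Not. (2009), no. 13, 2347--2373.

\bibitem{Le1} P. W. Y. Lee: On measure contraction property without Ricci curvature lower bound. arXiv:1412.4345.

\bibitem{Le2} P. W. Y. Lee: Ricci curvature lower bounds on Sasakian manifolds. arXiv:1511.09381.

\bibitem{LeLiZe} P. W. Y. Lee, C. Li, I. Zelenko: Ricci curvature type lower bounds for sub-Riemannian structures on Sasakian manifolds. Discrete Contin. Dyn. Syst. 36 (2016), no. 1; arXiv:1304.2658.

\bibitem{Oh} S. Ohta: On the measure contraction property of metric measure spaces. Comment. Math. Helv. 82 (2007), 805--828.

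\bibitem{ON} B. O'Neill: The fundamental equations of a submersion. Michigan Math. J. 13 (1966), 459--469.

\bibitem{Ri} L. Rifford: Ricci curvatures in Carnot groups. arXiv:1305.6057.

\bibitem{St} K.-T. Sturm: On the geometry of metric measure spaces II. Acta Math. 196 (2006), 133--177.

\end{thebibliography}

\end{document}
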